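\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sign}{sign}
\newcommand{\Hn}{\mathbf{H}_n}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\nH}{\nabla_{\mathrm{H}}}
\newcommand{\DH}{\Delta_{\mathrm{H}}}
\newcommand{\pF}{p_{\mathrm{Fuj}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A short proof that the Fujita exponent is critical for the semilinear damped wave equation on the Heisenberg group}
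\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiev and Palmieri proved that the critical exponent for the damped wave equation with nonlinearity $|u|^p$ on the Heisenberg group is $1+2/\mathcal{Q}$, where $\mathcal{Q}$ is the homogeneous dimension. We give a short proof of their theorem, with the same data, range of exponents and weighted energy space.

Global existence follows from a single contraction in a weighted Lebesgue space, and the nonlinear term is estimated by one application of H\"older's inequality. No local theory, continuation argument or group Fourier transform is needed. For blow-up, one test function covers the subcritical and the critical powers together.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We consider real-valued solutions of the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}-\DH u+u_t=|u|^p, & t>0,\ \eta\in\Hn,\\
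(u,u_t)(0,\eta)=(u_0,u_1)(\eta), & \eta\in\Hn,
\end{cases}
\end{equation}
where $p>1$ and $\DH$ is the sub-Laplacian of the Heisenberg group $\Hn$. Georgiev and Palmieri \cite{GP} showed that its critical exponent is
\[
\pF(\Q)\doteq 1+\frac{2}{\Q},\qquad \Q\doteq 2n+2 .
\]
The purpose of this note is to give a simpler proof of their result.

On $\mathbb{R}^n$ the critical exponent $1+2/n$ was established by Todorova and Yordanov \cite{TY}, and Zhang \cite{Z} proved blow-up at the critical power. Ikehata and Tanizawa \cite{IT} removed the assumption of compact support. The existence proofs in \cite{IT,GP} rest on linear decay estimates, due to Matsumura \cite{Mat} on $\mathbb{R}^n$ and to Palmieri \cite{Pal} on $\Hn$. They then take four steps: a local theory in a weighted space, a nonlinear energy inequality in which $|u|^pu_t$ is written as a time derivative, a family of weighted interpolation inequalities, and a continuation argument. Wakasugi's elementary proof for polynomial weights on $\mathbb{R}^n$ \cite{W} keeps these four steps; see \cite{HKN,S} for earlier results with such data.

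Other classes of data on $\Hn$ have since been studied in \cite{DKMR,DA,PC}. Ikeda, Taniguchi and Wakasugi \cite{ITW} treat general self-adjoint operators without weights. For \eqref{CP} their existence theorem requires $p(p-1)>4/\Q$, which excludes the powers close to $\pF(\Q)$. We know of no proof of the full result of \cite{GP} other than the original one.

Here the four steps are replaced by one application of the contraction principle on the whole time axis. Two observations make this possible. First, completing a different square in the weighted energy identity gives a \emph{linear} estimate that tolerates a source which is not integrable in time. Second, the Gaussian weight and the decay rate can be added to form a single weight, after which the nonlinear estimate is just H\"older's inequality.

The remaining ideas are known. The weight $\psi$ below is that of \cite{GP}, and the strategy of combining weighted bounds with unweighted decay goes back to \cite{TY,IT}. Decay estimates were derived from the heat semigroup by spectral theory in \cite{RTY,ITW}; we prove the ones we need by the energy method in frequency space, as in \cite{UKS}. For blow-up we use the test function method \cite{MP,Z} with a logarithmic cut-off. This is a standard device in critical cases, and it appears on stratified groups in \cite{ST}.

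\subsection{The Heisenberg group}\label{SubH}

We write the points of $\Hn=\mathbb{R}^{2n+1}$ as $\eta=(z,\tau)$, with $z=(x,y)\in\mathbb{R}^n\times\mathbb{R}^n$, and use Lebesgue measure. The horizontal vector fields, the horizontal gradient and the sub-Laplacian are
\[
X_j=\partial_{x_j}-\tfrac{y_j}{2}\partial_\tau,\quad Y_j=\partial_{y_j}+\tfrac{x_j}{2}\partial_\tau,\quad
\nH=(X_1,\dots,X_n,Y_1,\dots,Y_n),\quad \DH=\sum_{j=1}^n(X_j^2+Y_j^2).
\]
The space $H^1$ consists of the functions $v\in L^2$ with $\nH v\in L^2$, and $\mathcal{C}_0^\infty$ is dense in it. We denote by $L$ the nonnegative self-adjoint realization of $-\DH$, so that $L^{1/2}$ has domain $H^1$ and $\|L^{1/2}v\|_2=\|\nH v\|_2$. Here $\|\cdot\|_r$ is the norm of $L^r=L^r(\Hn)$.

We quote only two estimates, the Sobolev inequality and the heat semigroup bound (see \cite{F} and \cite[Chapter IV]{VSC}):
\begin{align}
\|v\|_q&\lesssim\|\nH v\|_2 && \text{for } v\in H^1, \text{ where } q\doteq\tfrac{2\Q}{\Q-2},\label{Sob}\\
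\|\ee^{-tL}v\|_2&\lesssim t^{-\Q/4}\|v\|_1 && \text{for } v\in L^1\cap L^2,\ t>0.\label{heat}
\end{align}

\subsection{Notations}

Implicit constants depend only on $n$, $p$ and the parameter $\delta$ introduced below, unless stated otherwise. We put $\partial u\doteq(u_t,\nH u)$ and
\[
D_0u\doteq u,\qquad D_1u\doteq\nH u,\qquad D_2u\doteq u_t .
\]
Following \cite{GP}, let
\[
\psi(t,\eta)\doteq\frac{|z|^2+4|\tau|}{8(1+t)} .
\]
The spaces $L^2_{\psi(t)}$ and $H^1_{\psi(t)}$ are defined by the norms $\|\ee^{\psi(t)}v\|_2$ and $\|\ee^{\psi(t)}v\|_2+\|\ee^{\psi(t)}\nH v\|_2$, and $\A\doteq H^1_{\psi(0)}\times L^2_{\psi(0)}$ carries the sum norm. For an interval $I$, set
\[
\E(I)\doteq\mathcal{C}(I,H^1)\cap\mathcal{C}^1(I,L^2),\qquad
\E_\psi(I)\doteq\{u\in\E(I):\ \ee^\psi u,\ \ee^\psi\partial u\in\mathcal{C}(I,L^2)\}.
\]
The second class is the one written $\mathcal{C}(I,H^1_{\psi(t)})\cap\mathcal{C}^1(I,L^2_{\psi(t)})$ in \cite{GP}.

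\section{Main results}

We prove the following two theorems, which are Theorems 2.2 and 2.3 of \cite{GP}.

\begin{theorem}\label{ThmG}
Let $n\geq1$ and $\pF(\Q)<p\leq\frac{\Q}{\Q-2}$. There is $\varepsilon_0>0$ such that, whenever $\varepsilon\doteq\|(u_0,u_1)\|_\A\leq\varepsilon_0$, problem \eqref{CP} has a solution $u\in\E_\psi([0,\infty))$, which is unique in $\E([0,\infty))$. For all $t\geq0$,
\begin{gather*}
\|u(t)\|_2\lesssim\varepsilon(1+t)^{-\frac{\Q}{4}},\qquad
\|\nH u(t)\|_2\lesssim\varepsilon(1+t)^{-\frac{\Q}{4}-\frac12},\qquad
\|u_t(t)\|_2\lesssim\varepsilon(1+t)^{-\frac{\Q}{4}-1},\\
\|\ee^{\psi(t)}\nH u(t)\|_2+\|\ee^{\psi(t)}u_t(t)\|_2\lesssim\varepsilon .
\end{gather*}
\end{theorem}

\begin{remark}
In the preprint version of \cite{GP} the first decay rate is printed as $\Q/2$. This is a misprint: the proof there gives $\Q/4$, and Remark \ref{RemSharp} shows that no larger exponent is possible.
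\end{remark}

\begin{theorem}\label{ThmB}
Let $n\geq1$ and $1<p\leq\pF(\Q)$. If $u_0,u_1\in L^1$ and $\int_{\Hn}(u_0+u_1)\dd\eta>0$, then \eqref{CP} has no global weak solution.
\end{theorem}

In \cite{GP} the sign condition is stated as a lower limit of integrals over an exhaustion of $\Hn$, which is equivalent for integrable data.

Section \ref{SecO} sets up the argument. Sections \ref{SecS} and \ref{SecL} prove the linear estimates, Section \ref{SecG} proves Theorem \ref{ThmG}, and Section \ref{SecB} proves Theorem \ref{ThmB}. The local existence theorem of \cite{GP} is not needed, but we recover it in Remark \ref{RemLoc}.

\section{Overview of the approach}\label{SecO}

Let $(u_0,u_1)\in H^1\times L^2$ and $F\in L^1_{\mathrm{loc}}([0,\infty),L^2)$. The linear problem
\begin{equation}\label{LP}
u_{tt}+Lu+u_t=F,\qquad (u,u_t)(0)=(u_0,u_1)
\end{equation}
has a unique solution in $\E([0,\infty))$, namely
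\begin{equation}\label{Duh}
u(t)=(K+K')(t,L)u_0+K(t,L)u_1+\int_0^tK(t-s,L)F(s)\dd s,
\end{equation}
where $K(\cdot,\lambda)$ solves $K''+K'+\lambda K=0$ with $K(0)=0$ and $K'(0)=1$. A solution of \eqref{CP} in $\E$ is a solution of \eqref{LP} with $F=|u|^p$.

We work with the weight
\[
w\doteq\ee^{\psi}+(1+t)^k,\qquad k\doteq\tfrac{\Q}{4}+\tfrac12 .
\]
Given $\delta>0$, let $\X$ and $\Y$ be the Banach spaces of measurable functions on $(0,\infty)\times\Hn$ with norms
\[
\|u\|_\X\doteq\operatorname*{ess\,sup}_{t>0}\|wu(t)\|_q,\qquad
\|F\|_\Y\doteq\operatorname*{ess\,sup}_{t>0}\,(1+t)^{\frac12+\delta}\|\ee^{\delta\psi}wF(t)\|_2 .
\]
Theorem \ref{ThmG} will follow from the next proposition, because $u\mapsto|u|^p$ maps $\X$ into $\Y$ when $\delta$ is small.

\begin{proposition}\label{PropL}
Let $\delta>0$, $(u_0,u_1)\in\A$ and $F\in\Y$. The solution of \eqref{LP} belongs to $\E_\psi([0,\infty))$, and
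\[
\|u\|_\X+\sup_{t\geq0}\Big(\|\ee^\psi\partial u(t)\|_2+\sum_{j=0}^2(1+t)^{\frac{\Q}{4}+\frac j2}\|D_ju(t)\|_2\Big)\lesssim\|(u_0,u_1)\|_\A+\|F\|_\Y .
\]
\end{proposition}

We record two properties of $\psi$. It is locally Lipschitz, and almost everywhere $4(1+t)X_j\psi=x_j-y_j\sign\tau$ and $4(1+t)Y_j\psi=y_j+x_j\sign\tau$. Hence
\begin{equation}\label{HJ}
|\nH\psi|^2=\frac{|z|^2}{8(1+t)^2}\leq\frac{\psi}{1+t}=-\psi_t .
\end{equation}
Also, the substitution $(z,\tau)\mapsto(\sqrt{1+t}\,z,(1+t)\tau)$ gives
\begin{equation}\label{Gauss}
\|\ee^{-\sigma\psi(t)}\|_r=C_{\sigma,r}(1+t)^{\frac{\Q}{2r}}\qquad(\sigma>0,\ 1\leq r\leq\infty).
\end{equation}

The main point is the following pointwise inequality. Let $\phi$ satisfy $|\nH\phi|^2\leq-\phi_t$, and put $b\doteq\nH\phi\cdot\nH u$. The dissipation in the energy identity with weight $\ee^{2\phi}$ is
\begin{equation}\label{G}
G_\phi\doteq u_t^2+2u_tb-\phi_t|\partial u|^2\geq(u_t+b)^2 .
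\end{equation}
Therefore
\begin{equation}\label{square}
u_tF-G_\phi\leq(u_t+b)F-(u_t+b)^2-bF\leq\tfrac14F^2+|\nH\phi|\,|\nH u|\,|F| .
\end{equation}
Using only $G_\phi\geq0$ would require $\|\ee^\psi F\|_2$ to be integrable in time, whereas $F\in\Y$ gives just $O(t^{-1/2-\delta})$. In \eqref{square} the source is either squared or multiplied by $|\nH\phi|$, and in both cases we gain the missing factor $t^{-1/2}$.

\section{A weighted Sobolev inequality}\label{SecS}

The next lemma is the endpoint case of the weighted Gagliardo--Nirenberg inequality in \cite{GP}. The proof below avoids second derivatives of $\psi$, and hence traces on $\{\tau=0\}$.

\begin{lemma}\label{LemS}
For $t\geq0$ and $v\in H^1_{\psi(t)}$ we have $\|\ee^{\psi}v\|_q\lesssim\|\ee^{\psi}\nH v\|_2$.
\end{lemma}

\begin{proof}
Multiplying by cut-offs $\chi(z/R,\tau/R^2)$, whose horizontal gradients are $O(1/R)$, and then approximating in $H^1$, we may assume $v\in\mathcal{C}_0^\infty$. Since $z\cdot\nH=z\cdot\nabla_z$, an integration by parts in $z$ gives
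\[
\int_{\Hn}\Big(2n+\frac{|z|^2}{2(1+t)}\Big)\ee^{2\psi}v^2\dd\eta=-2\int_{\Hn}\ee^{2\psi}v\,z\cdot\nH v\dd\eta\leq2\,\big\||z|\ee^\psi v\big\|_2\,\|\ee^\psi\nH v\|_2 .
\]
Thus $\||z|\ee^\psi v\|_2\leq4(1+t)\|\ee^\psi\nH v\|_2$. By \eqref{HJ} it follows that $\|\nH(\ee^\psi v)\|_2\leq(1+\sqrt2)\|\ee^\psi\nH v\|_2$. Now apply \eqref{Sob} to $\ee^\psi v$.
\end{proof}

\section{Estimates for the linear problem}\label{SecL}

\begin{lemma}\label{LemE}
Let $T>0$ and $(u_0,u_1)\in\A$, and suppose that
\[
A\doteq\Big(\int_0^T\|\ee^\psi F\|_2^2\dd t\Big)^{1/2}\qquad\text{and}\qquad B\doteq\int_0^T\big\||\nH\psi|\,\ee^\psi F\big\|_2\dd t
\]
are finite. Then the solution of \eqref{LP} belongs to $\E_\psi([0,T])$, and for $0\leq t\leq T$
\begin{equation}\label{WE}
\|\ee^\psi\partial u(t)\|_2\leq\|(u_0,u_1)\|_\A+A+2B .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\doteq\min(\psi,R)$ with $R>0$. On $[0,T]\times\Hn$ this function is Lipschitz, is constant outside a compact set, and satisfies $|\nH\phi|^2\leq-\phi_t$ almost everywhere. Multiplying \eqref{LP} by $2\ee^{2\phi}u_t$ and integrating by parts, we obtain
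\begin{equation}\label{Id}
\|\ee^\phi\partial u(t)\|_2^2=\|\ee^\phi\partial u(0)\|_2^2+2\int_0^t\!\!\int_{\Hn}\ee^{2\phi}(u_tF-G_\phi)\dd\eta\dd s .
\end{equation}
To justify this, apply the spectral projection $\mathbf{1}_{[0,\Lambda]}(L)$ to \eqref{LP}, carry out the computation, and let $\Lambda\to\infty$. By \eqref{square}, the finite number $S\doteq\sup_{[0,T]}\|\ee^\phi\partial u\|_2$ satisfies
\[
S^2\leq\|(u_0,u_1)\|_\A^2+\tfrac12A^2+2BS .
\]
Solving for $S$ and letting $R\to\infty$ proves \eqref{WE}.

It remains to check continuity in time. The function $\ee^{2\phi}G_\phi$ equals $\ee^{2\psi}G_\psi\geq0$ where $\psi<R$, and is at most $\ee^{2\psi}u_t^2$ almost everywhere else. By monotone and dominated convergence, \eqref{Id} therefore holds with $\phi=\psi$, so $\|\ee^\psi\partial u(t)\|_2$ is continuous. The function $\ee^\psi\partial u$ is also weakly continuous in $L^2$, being bounded in $L^2$ and continuous in $L^2_{\mathrm{loc}}$. Hence it is continuous in $L^2$. Finally, since $\psi$ decreases in time,
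\begin{equation}\label{Maj}
|\ee^{\psi(t)}u(t)|\leq\ee^{\psi(0)}|u_0|+\int_0^T\ee^{\psi(s)}|u_t(s)|\dd s\qquad(0\leq t\leq T).
\end{equation}
The right side is a fixed element of $L^2$, so $\ee^\psi u$ is continuous in $L^2$ as well.
\end{proof}

\begin{lemma}\label{LemD}
Let $\delta>0$. Suppose that $\|u_0\|_{H^1}+\|u_1\|_2+\|u_0\|_1+\|u_1\|_1\leq M$ and
\[
\|F(t)\|_1+(1+t)^{\frac{\Q}{4}}\|F(t)\|_2\leq M(1+t)^{-1-\delta}.
\]
Then the solution of \eqref{LP} satisfies $\|D_ju(t)\|_2\lesssim M(1+t)^{-\frac{\Q}{4}-\frac j2}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Let $f''+f'+\lambda f=0$ with $\lambda\geq0$, and put $N\doteq(1+\sqrt\lambda)|f(0)|+|f'(0)|$. The quantity $V\doteq(f+f')^2+(f')^2+2\lambda f^2$ is comparable to $(1+\lambda)f^2+(f')^2$, and
\[
V'=-2\big((f')^2+\lambda f^2\big)\leq-\tfrac12\min(1,\lambda)\,V .
\]
Hence $(1+\sqrt\lambda)|f|+|f'|\lesssim N\ee^{-\min(1,\lambda)t/4}$. For $\lambda\leq1$, integrating $(\ee^tf')'=-\lambda\ee^tf$ then gives $|f'|\lesssim N(\ee^{-t}+\lambda\ee^{-\lambda t/4})$. Moreover $\lambda^{j/2}\ee^{-\lambda t/4}\lesssim(1+t)^{-j/2}\ee^{-\lambda(1+t)/8}$ for these $\lambda$. So, writing $(f_0,f_1,f_2)\doteq(f,\sqrt\lambda f,f')$, we have for every $\lambda\geq0$
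\[
|f_j(t)|\lesssim\ee^{-t/4}N+(1+t)^{-\frac j2}\ee^{-\lambda(1+t)/8}\big(|f(0)|+|f'(0)|\big).
\]
Apply this to $f=K+K'$ and $f=K$. By the spectral theorem, the solution $v$ of the homogeneous problem with data $(v_0,v_1)$ satisfies
\[
\|D_jv(t)\|_2\lesssim\ee^{-t/4}\|(v_0,v_1)\|_{H^1\times L^2}+(1+t)^{-\frac j2}\sum_{i=0}^1\|\ee^{-(1+t)L/8}v_i\|_2 .
\]
In \eqref{Duh} we use this bound together with \eqref{heat} for the data and for $s<t/2$, and together with the $L^2$ contractivity of the heat semigroup for $s>t/2$. We get
\[
\|D_ju(t)\|_2\lesssim M(1+t)^{-\frac{\Q}{4}-\frac j2}\Big(1+\int_0^{t/2}\frac{\mathrm{d}s}{(1+s)^{1+\delta}}\Big)+M(1+t)^{-\frac{\Q}{4}-1-\delta}\int_{t/2}^t\frac{\mathrm{d}s}{(1+t-s)^{j/2}} .
\]
The first integral is bounded, and the second is $O((1+t)^{1-j/2+\delta})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropL}]
Let $M\doteq\|(u_0,u_1)\|_\A+\|F\|_\Y$. The two terms of $w$ give
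\[
\|\ee^{(1+\delta)\psi}F(t)\|_2\leq M(1+t)^{-\frac12-\delta},\qquad
\|\ee^{\delta\psi}F(t)\|_2\leq M(1+t)^{-\frac{\Q}{4}-1-\delta}.
\]
By \eqref{HJ} we have $|\nH\psi|\lesssim(1+t)^{-1/2}\ee^{\delta\psi}$. So the first bound shows that Lemma \ref{LemE} applies with $A+B\lesssim M$, uniformly in $T$. By \eqref{Gauss} and the Cauchy--Schwarz inequality, $\|F\|_1\lesssim(1+t)^{\Q/4}\|\ee^{\delta\psi}F\|_2$, and likewise $\|u_0\|_1+\|u_1\|_1\lesssim M$. So the second bound shows that Lemma \ref{LemD} applies. Finally, Lemma \ref{LemS} and \eqref{Sob} give
\[
\|wu(t)\|_q\lesssim\|\ee^\psi\nH u(t)\|_2+(1+t)^k\|\nH u(t)\|_2\lesssim M. \qedhere
\]
\end{proof}

\section{Global existence of small data solutions: proof of Theorem \ref{ThmG}}\label{SecG}

\begin{proof}[Proof of Theorem \ref{ThmG}]
Since $p>\pF(\Q)$, we can fix $\delta>0$ such that
\begin{equation}\label{delta}
2\delta\leq p-1\qquad\text{and}\qquad(2k+1)\delta\leq\tfrac{\Q}{2}(p-1)-1 .
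\end{equation}
Since $p\leq q/2$, we can define $r\in(2,\infty]$ by $\frac12=\frac1r+\frac pq$. The inequality $w^{p-1}\geq\ee^{2\delta\psi}(1+t)^{k(p-1-2\delta)}$ and \eqref{Gauss} yield
\[
\|\ee^{\delta\psi}w^{1-p}\|_r\lesssim(1+t)^{\frac{\Q}{2r}-k(p-1-2\delta)}=(1+t)^{\frac12-\frac{\Q}{2}(p-1)+2k\delta}\leq(1+t)^{-\frac12-\delta}.
\]
For $u,v\in\X$ we have pointwise
\[
\ee^{\delta\psi}w\,\big||u|^p-|v|^p\big|\leq p\,\ee^{\delta\psi}w^{1-p}\,(w|u|+w|v|)^{p-1}\,w|u-v| ,
\]
so H\"older's inequality gives
\begin{equation}\label{NL}
\big\||u|^p-|v|^p\big\|_\Y\lesssim(\|u\|_\X+\|v\|_\X)^{p-1}\|u-v\|_\X .
\end{equation}

Let $\Phi(v)$ be the solution of \eqref{LP} with $F=|v|^p$. By Proposition \ref{PropL} and \eqref{NL},
\[
\|\Phi(v)\|_\X\leq C\varepsilon+C\|v\|_\X^p,\qquad
\|\Phi(u)-\Phi(v)\|_\X\leq C(\|u\|_\X+\|v\|_\X)^{p-1}\|u-v\|_\X .
\]
If $C(4C\varepsilon_0)^{p-1}\leq\frac12$, then $\Phi$ is a contraction of the ball $\|v\|_\X\leq2C\varepsilon$ into itself. Its fixed point $u$ solves \eqref{CP} and satisfies $\||u|^p\|_\Y\lesssim\varepsilon$. Proposition \ref{PropL} now shows that $u\in\E_\psi([0,\infty))$ and gives all the stated estimates.

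If $v\in\E([0,T])$ is another solution, then \eqref{Duh} and the embedding $H^1\hookrightarrow L^{2p}$ give
\[
\|(u-v)(t)\|_{H^1}\lesssim\int_0^t\big\||u|^p-|v|^p\big\|_2\dd s\leq C_{u,v,T}\int_0^t\|u-v\|_{H^1}\dd s .
\]
By Gronwall's lemma, $u=v$ on $[0,T]$.
\end{proof}

The following two remarks are not part of the proofs of the theorems.

\begin{remark}\label{RemSharp}
Let $u$ be the solution above, and suppose that $\mu\doteq\int_{\Hn}(u_0+u_1)\dd\eta>0$. By \eqref{Maj}, $U\doteq u+u_t$ satisfies $\|\ee^\psi U(t)\|_2\lesssim1+t$. By \eqref{Gauss}, $U$ and $\nH u$ are bounded in $L^1$ on bounded time intervals. Testing $U_t-\DH u\geq0$ with the cut-offs of Lemma \ref{LemS}, we find $\int_{\Hn}U(t)\dd\eta\geq\mu$. Hence, for $0<\theta<1$,
\[
\mu\leq\|\ee^{-\theta\psi}\|_2\,\|\ee^\psi U\|_2^\theta\,\|U\|_2^{1-\theta}\leq C_\theta(1+t)^{\frac{\Q}{4}+\theta}\|U(t)\|_2^{1-\theta}.
\]
If $\|u(t)\|_2=O(t^{-\gamma})$ for some $\gamma>\Q/4$, the right side tends to zero for small $\theta$, which is impossible.
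\end{remark}

\begin{remark}\label{RemLoc}
The local result \cite[Theorem 2.1]{GP}, for $1<p\leq\frac{\Q}{\Q-2}$ and arbitrary data in $\A$, follows from the same lemmas. Uniformly in $t$ we have $(1+|\nH\psi|)\ee^\psi\lesssim\ee^{p\psi}$ and, by Lemma \ref{LemS} and H\"older's inequality,
\[
\big\|\ee^{p\psi}(|u|^p-|v|^p)\big\|_2\lesssim\big(\|u\|_{H^1_{\psi(t)}}+\|v\|_{H^1_{\psi(t)}}\big)^{p-1}\|u-v\|_{H^1_{\psi(t)}} .
\]
Apply Lemma \ref{LemE} and \eqref{Maj} on $[t_0,t_0+T]$ with $T\leq1$. Then $A$ and $B$ carry a factor $\sqrt T$. So $\Phi$ is a contraction on a ball of $\E_\psi([t_0,t_0+T])$ for some $T$ depending only on a bound for the weighted norm of $(u,u_t)(t_0)$. This gives a unique maximal solution, whose weighted norm is unbounded if its lifespan is finite.
\end{remark}

\section{Blow-up: proof of Theorem \ref{ThmB}}\label{SecB}

We use the same notion of solution as \cite{GP}.

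\begin{definition}
A \emph{global weak solution} of \eqref{CP} is a function $u\in L^p_{\mathrm{loc}}([0,\infty)\times\Hn)$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\Hn}\big(u\,(\varphi_{tt}-\DH\varphi-\varphi_t)-|u|^p\varphi\big)\dd\eta\dd t=\int_{\Hn}\big((u_0+u_1)\varphi(0,\eta)-u_0\varphi_t(0,\eta)\big)\dd\eta
\end{equation}
for every $\varphi\in\mathcal{C}_0^\infty([0,\infty)\times\Hn)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that $u$ is a global weak solution, and let $p'\doteq p/(p-1)$. Put
\[
\rho\doteq1+t^2+|z|^4+\tau^2,\qquad g\doteq\log\rho .
\]
Direct differentiation gives $|\rho_t|+|\rho_{tt}|+|\DH\rho|\lesssim\rho^{1/2}$ and $|\nH\rho|\lesssim\rho^{3/4}$. Hence
\[
|g_t|+g_t^2+|g_{tt}|+|\nH g|^2+|\DH g|\lesssim\rho^{-1/2}.
\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and an integer $\ell\geq2p'$. For $R\geq1$ take $\varphi\doteq\chi(g/R)^\ell$. This function is supported in $\{\rho\leq\ee^R\}$ and satisfies $\varphi_t(0,\cdot)=0$. Since $\ell-2\geq\ell/p$, the chain rule gives
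\[
|\varphi_{tt}-\DH\varphi-\varphi_t|\lesssim R^{-1}\rho^{-1/2}\varphi^{1/p}.
\]
By Young's inequality, the integrand on the left of \eqref{weak} is at most $CR^{-p'}\rho^{-p'/2}$. Therefore
\[
\int_{\Hn}(u_0+u_1)\varphi(0,\eta)\dd\eta\leq CR^{-p'}\iint_{\{\rho\leq\ee^R\}}\rho^{-p'/2}\dd\eta\dd t .
\]
The set $\{\rho\leq s\}$ has measure $O(s^{(\Q+2)/4})$, and $p\leq\pF(\Q)$ means exactly that $p'/2\geq(\Q+2)/4$. So each shell $\{\ee^j\leq\rho<\ee^{j+1}\}$ contributes $O(1)$ to the last integral, and the right side is $O(R^{1-p'})$. Letting $R\to\infty$, we obtain $\int_{\Hn}(u_0+u_1)\dd\eta\leq0$ by dominated convergence. This contradicts the hypothesis.
\end{proof}

\end{document}
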